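\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\umin}{u_{\min}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lpopt}{\mathrm{LP}_{\mathrm{opt}}}
\newcommand{\KC}{\mathrm{KC}}
\newcommand{\Aug}{\textsc{Augment}}
\newcommand{\sm}{\setminus}

\title{A Simple Combinatorial $O(\log(k/\umin))$-Approximation\\
for Capacitated Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cap-$k$-ECSS problem asks for a cheapest spanning subgraph of a
capacitated graph in which all non-trivial cuts have capacity at least $k$.
Bansal, Cheriyan, Khanna and Simmons proved that it can be approximated within
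$O(\log(k/\umin))$, where $\umin$ is the smallest edge capacity, and that this
bound holds relative to the LP with knapsack-cover inequalities.

We give a short proof of their theorem. Our algorithm repeatedly halves the gap
between $k$ and the current minimum cut, and each halving is one run of a
standard local-ratio procedure. The analysis rests on one counting lemma. It
uses no Cover Small Cuts algorithm, iterative rounding, enumeration of
near-minimum cuts, or ellipsoid method. The only structural theorem we quote is
the existence of Gomory--Hu trees.
\end{abstract}

\section{Introduction}

Network design problems ask for a cheapest subgraph that meets given
connectivity requirements. With uniform capacities, Jain's iterative rounding
method \cite{Jain} approximates a broad class of them within a factor of two.
Much less is known when capacities vary from edge to edge. This paper concerns
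a basic problem of the latter kind, Cap-$k$-ECSS, in which all cuts have the
same requirement $k$. Bansal, Cheriyan, Khanna and Simmons \cite{BCKS} obtained
the approximation ratio $O(\log(k/\umin))$ for it. Our aim is to prove their
theorem by a simpler route.

\subsection{Related Work}

Goemans et al.\ \cite{GGPSTW} gave a $2k$-approximation for Cap-$k$-ECSS.
Carr et al.\ \cite{CFLP} introduced the knapsack-cover inequalities, and
Chakrabarty et al.\ \cite{CCKK} combined them with randomized rounding to get
the ratio $O(\log |V|)$. Boyd et al.\ \cite{BCHI} obtained
$\min\{k,2u_{\max}\}$, where $u_{\max}$ is the largest capacity. Bansal,
Cheriyan, Grout and Ibrahimpur \cite{BCGI} obtained $16\lceil k/\umin\rceil$
from their $16$-approximation for \emph{Cover Small Cuts}. In that problem one
buys at least one link across every cut whose capacity is below a threshold.
Its ratio has since dropped to $5$ \cite{SBC} and then to $4.542$ \cite{NK}.

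The only proof of the $O(\log(k/\umin))$ bound that we know of is the one in
\cite{BCKS}. It sorts the edges into buckets by capacity. A typical bucket is
rounded in two stages by repeated calls to a Cover Small Cuts algorithm, with
costs bounded by a harmonic sum. The last bucket is rounded by Jain's method.
The fractional solution comes from a binary search around the ellipsoid method,
which enumerates near-minimum cuts and restarts the rounding whenever it finds
a violated inequality.

We borrow several ideas. Our augmentation procedure is the primal-dual method
with reverse deletion of Williamson et al.\ \cite{WGMV}, written in local-ratio
form \cite{BR}. Serving the most deficient cuts first goes back to
\cite{GGPSTW}. Carnes and Shmoys \cite{CS} used knapsack-cover inequalities in
primal-dual algorithms. The closest predecessor of our analysis is \cite{BCGI},
which is the source of Lemma~\ref{lem:cores} and of the idea of using that lemma
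to limit chains of witness sets. Grouping sets by the cores they contain appears
in \cite{NK}. Gomory--Hu trees are a known way to obtain a laminar family of
cuts that meets every edge; see, e.g., \cite[Lemma~5.33]{NTZ}.

\subsection{The Cap-$k$-ECSS problem}

An instance consists of a loopless undirected multigraph $G=(V,E)$ with
$|V|\ge2$, rational costs $c_e\ge0$, an integer $k$, and integer capacities
$1\le u_e\le k$. A set $S$ is \emph{non-trivial} if
$\emptyset\ne S\subsetneq V$, and $\delta(S)$ denotes the set of edges with
exactly one end in $S$. For a vector $y$ and an edge-set $A$ we write
$y(A)=\sum_{e\in A}y_e$, and we put
\[
d_A(S)=u(A\cap\delta(S)).
\]
Call $A$ \emph{$\lambda$-connected} if $d_A(S)\ge\lambda$ for all non-trivial
$S$. The task is to find a $k$-connected edge-set of minimum cost, and $\opt$
denotes this cost. We assume that $E$ is $k$-connected, since otherwise there
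is no solution.

\subsection{Our result}

Let $\lpopt$ be the optimal value of the knapsack-cover relaxation (KCLP),
defined in Section~\ref{sec:kci}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $\rho=32\,(1+\lceil\log_2(k/\umin)\rceil)$. A deterministic polynomial-time
algorithm computes a $k$-connected edge-set $F$, and an optimal solution $x^*$
of an LP formed by polynomially many constraints of \textup{(KCLP)}, such that
\[
c(F)\;\le\;\rho\;c\cdot x^*
\qquad\text{and}\qquad
c\cdot x^*\;\le\;\lpopt\;\le\;\opt .
\]
\end{restatable}

This is Theorem~1 of \cite{BCKS} with an explicit constant, which we have not
optimized. We compute $F$ using only minimum-cut computations, and $x^*$ is
needed only as a certificate. The same algorithm also rounds a vector that is
given in advance, as in \cite{BCKS}; see the remark in Section~\ref{sec:time}.
We do not treat the separate results of \cite{BCKS} on flexible graph
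connectivity.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} collects the tools and outlines the argument.
Section~\ref{sec:main} presents the algorithm and proves
Theorem~\ref{thm:main}.

\section{Preliminaries: Tools and Overview}\label{sec:prelim}

\subsection{Knapsack-Cover Inequalities}\label{sec:kci}

Let $A\subseteq E$, and let $S$ be a non-trivial set with $R:=k-d_A(S)>0$. The
knapsack-cover inequality \cite{CFLP} for this pair is
\begin{equation}\tag*{$\KC(A,S)$}
\sum_{e\in\delta(S)\sm A}\min\{1,\,u_e/R\}\;x_e\;\ge\;1 .
\end{equation}
The relaxation (KCLP) minimizes $c\cdot x$ subject to all of these inequalities
and $0\le x\le1$. A $k$-connected edge-set has capacity at least $R$ in
$\delta(S)\sm A$, so its incidence vector satisfies $\KC(A,S)$. Hence
$\lpopt\le\opt$.

\subsection{Small sets and cores}

Fix an edge-set $A$ and a threshold $\lambda$, and write $d=d_A$. Like every cut
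function, $d$ is invariant under complementation and satisfies
\[
d(X)+d(Y)\ge d(X\cap Y)+d(X\cup Y),\qquad
d(X)+d(Y)\ge d(X\sm Y)+d(Y\sm X).
\]
A non-trivial set $S$ is \emph{small} if $d(S)<\lambda$. An inclusion-minimal
small set is a \emph{core} of $A$. Every small set contains a core, and the
complement of a small set is small. Part~(b) of the next lemma is
property~$(\gamma)$ of \cite{BCGI}, stated symmetrically.

\begin{lemma}\label{lem:cores}
\textup{(a)} The cores are pairwise disjoint.

\textup{(b)} If a core $C$ meets two disjoint small sets $X$ and $Y$, then
$V\sm(C\cup X\cup Y)$ is empty or small.
\end{lemma}

\begin{proof}
Every non-empty proper subset $Z$ of a core has $d(Z)\ge\lambda$.

(a) If distinct cores $C,C'$ met, we would have
$2\lambda\le d(C\sm C')+d(C'\sm C)\le d(C)+d(C')<2\lambda$.

(b) Both $C\cap X$ and $C\cap Y$ are non-empty proper subsets of $C$, so
$d(X)<d(C\cap X)$ and $d(Y)<d(C\cap Y)$. Since $(C\cup X)\cap Y=C\cap Y$, two
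applications of submodularity give
\[
d(C\cup X\cup Y)\le d(C)+\big(d(X)-d(C\cap X)\big)+\big(d(Y)-d(C\cap Y)\big)
<\lambda .
\]
Now take the complement.
\end{proof}

\subsection{Gomory--Hu trees}

A set family is \emph{laminar} if any two of its members are disjoint or nested.
A laminar family of non-empty subsets of a $p$-element set has at most $2p-1$
members. Rooting a Gomory--Hu tree and taking the node-sets of its proper rooted
subtrees gives the following statement.

\begin{proposition}[Gomory and Hu \cite{GH}]\label{prop:GH}
For every edge-set $H$ there is a laminar family of subsets of $V$ with this
property: for any two distinct nodes, some member of the family minimizes $d_H$
among all sets that contain exactly one of the two nodes.
\end{proposition}

\subsection{Overview of the Algorithm}

Each phase raises the connectivity of the current solution from
$\lambda-\Delta$ to $\lambda$. Give each edge the \emph{weight}
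\[
w_e=\min\{1,\,u_e/\Delta\}.
\]
If $\Delta$ is at most the gap $k-\lambda$ that we leave for later, the
knapsack-cover inequalities force a fractional solution to place weight at least
$1$ on the cut of each core. The same is true if $\Delta\le\umin$. On the other
hand, we show that an inclusion-minimal augmentation places weight $O(1)$ on the
cut of an average core. The local-ratio method turns these two facts into a cost
of $O(\lpopt)$ per phase. We can therefore halve the gap to $k$ until it is at
most $\umin$, and then close it in one more phase.

\section{$O(\log(k/\umin))$-Approximation Algorithm for Cap-$k$-ECSS}
\label{sec:main}

Let $t=\lceil\log_2(k/\umin)\rceil$. The algorithm has $t+1$ phases, with
parameters
\[
(\lambda,\Delta)=
\begin{cases}
(k-k/2^i,\;k/2^i) & \text{in phase } i=1,\dots,t,\\
(k,\;\umin) & \text{in phase } t+1 .
\end{cases}
\]
Thus every phase has $0<\lambda\le k$ and
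\begin{equation}\label{eq:param}
\Delta\le k-\lambda\qquad\text{or}\qquad\Delta\le\umin .
\end{equation}
Within a phase, small sets, cores and the weights $w_e$ refer to that phase's
$\lambda$ and $\Delta$.

\bigskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Algorithm.} Start with $F=\emptyset$. In each phase, replace $F$ by
$F\cup\Aug(F,c)$. Output $F$.

\medskip
\textbf{Procedure} $\Aug(A,b)$, where $b$ is a non-negative cost vector on
$E\sm A$:
\begin{enumerate}
\item If $A$ is $\lambda$-connected, return $\emptyset$.
\item Find the family $\C$ of cores of $A$, and record the inequality $\KC(A,C)$
for each $C\in\C$.\\
For $e\in E\sm A$, put $a_e=w_e\cdot|\{C\in\C: e\in\delta(C)\}|$.
\item Among the edges with $a_f>0$, choose $f$ to minimize
$\varepsilon=b_f/a_f$. Put $b'=b-\varepsilon a$.
\item Let $J'=\Aug(A+f,\,b')$.
\item Return $J'$ if $A\cup J'$ is $\lambda$-connected, and $J'+f$ otherwise.
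\end{enumerate}
\end{minipage}}

\bigskip
The edge $f$ in step~3 exists because $E$ is $k$-connected and each core has
$d_A(C)<k$. The choice of $f$ ensures that $b'\ge0$ and $b'_f=0$. The recorded
inequalities serve only to define $x^*$.

\subsection{Minimal augmentations}

A \emph{minimal augmentation} of $A$ is a set $J\subseteq E\sm A$ such that
$A\cup J$ is $\lambda$-connected, but $A\cup J-e$ is not for any $e\in J$. The
following lemma is the heart of the proof.

\begin{lemma}\label{lem:degree}
Suppose that $A$ is $(\lambda-\Delta)$-connected but not $\lambda$-connected.
Let $\C$ be its family of cores, and let $J$ be a minimal augmentation of $A$.
Then
\[
\sum_{C\in\C}w(J\cap\delta(C))\;\le\;32\,|\C| .
\]
\end{lemma}

\begin{proof}
Throughout, ``small'' refers to $A$. Let $J_0$ be the set of edges of $J$ that
lie in the cut of some core. Since the cores are disjoint, an edge of $J_0$ lies
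in at most two such cuts, and its two ends are never in the same core. It
suffices to prove $w(J_0)\le16|\C|$. We will cover $J_0$ by at most $8|\C|$
cuts, each of which carries weight less than $2$ in $J$.

\medskip\noindent\emph{Choosing the cuts.}
Call $S$ a \emph{witness} for $e\in J$ if $e\in\delta(S)$ and
$d_{A\cup J-e}(S)<\lambda$. A witness is small. Moreover, since
$d_A(S)\ge\lambda-\Delta$, the edges of $J-e$ in $\delta(S)$ have total capacity
less than $\Delta$, and hence total weight less than $1$. As $w_e\le1$, every
witness $S$ satisfies
\begin{equation}\label{eq:light}
w(J\cap\delta(S))<2 .
\end{equation}

Each $e\in J$ has a witness, because $J$ is minimal. On the sets $S$ that
separate the ends of $e$ we have $d_{A\cup J-e}(S)=d_{A\cup J}(S)-u_e$, so any
such set that minimizes $d_{A\cup J}$ is also a witness for $e$. By
Proposition~\ref{prop:GH} with $H=A\cup J$, there is therefore a laminar family
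of witnesses whose cuts cover $J_0$. Let $\LL$ be an inclusion-minimal such
family. Then every $S\in\LL$ has a \emph{private edge}: an edge of
$J_0\cap\delta(S)$ that lies in the cut of no other member of $\LL$.

\medskip\noindent\emph{Counting the cuts.}
Define the \emph{type} of $S\in\LL$ to be $\{C\in\C: C\subseteq S\}$. The types
are non-empty and form a laminar family on $\C$, so there are fewer than $2|\C|$
of them. Members of $\LL$ with the same type intersect, so they form a chain.
We claim that such a chain has at most four members.

Suppose that $S_1\subsetneq S_2\subsetneq S_3\subsetneq S_4\subsetneq S_5$ have
the same type. Let $e_2$ and $e_4$ be private edges of $S_2$ and $S_4$. The edge
$e_2$ lies in $\delta(S_2)$ but in neither $\delta(S_1)$ nor $\delta(S_3)$, so
both of its ends are in $S_3\sm S_1$. Likewise, both ends of $e_4$ are in
$S_5\sm S_3$.

Since $e_2\in J_0$, some core $C$ contains an end of $e_2$. Then
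$C\not\subseteq S_1$, and hence $C\not\subseteq S_5$, as these two sets have the
same type. So $C$ meets the disjoint small sets $S_3$ and $V\sm S_5$. By
Lemma~\ref{lem:cores}(b), the set $(S_5\sm S_3)\sm C$ is empty or small. If it
is empty, then both ends of $e_4\in J_0$ lie in the core $C$, which is
impossible. If it is small, then it contains a core that lies in $S_5$ but not
in $S_3$, although these sets have the same type. This proves the claim.

Hence $|\LL|\le8|\C|$, and \eqref{eq:light} gives
$w(J_0)\le2|\LL|\le16|\C|$.
\end{proof}

\subsection{The cost of one phase}

\begin{lemma}\label{lem:phase}
If $A$ is $(\lambda-\Delta)$-connected, then $\Aug(A,b)$ returns a minimal
augmentation $J$ of $A$. Moreover, every $x\ge0$ that satisfies the inequalities
recorded during this call, including its recursive calls, has
\[
b(J)\;\le\;32\sum_{e\in E\sm A}b_ex_e .
\]
\end{lemma}

\begin{proof}
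We use induction on $|E\sm A|$. If $A$ is $\lambda$-connected, and in particular
if $A=E$, there is nothing to prove. Otherwise, by induction, $J'$ is a minimal
augmentation of $A+f$. So $A\cup J$ is $\lambda$-connected. No edge of $J'$ can
be dropped from $J$, even when $f$ is present, and step~5 keeps $f$ only when it
is needed. Thus $J$ is a minimal augmentation of $A$.

Let $C\in\C$ and $R=k-d_A(C)$, so that $R>k-\lambda$. By \eqref{eq:param},
either $R>\Delta$ or all weights equal $1$. In both cases
$w_e\ge\min\{1,u_e/R\}$ for every edge $e$. Hence $\KC(A,C)$ implies
$\sum_{e\in\delta(C)\sm A}w_ex_e\ge1$. Summing over the cores gives
$a\cdot x\ge|\C|$; in this proof, inner products range over $E\sm A$. By
Lemma~\ref{lem:degree},
\[
a(J)=\sum_{C\in\C}w(J\cap\delta(C))\le32\,|\C|\le32\,a\cdot x .
\]
Since $b'_f=0$, induction gives $b'(J)=b'(J')\le32\,b'\cdot x$. As
$b=b'+\varepsilon a$ with $\varepsilon\ge0$, we conclude that
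$b(J)\le32\,b\cdot x$.
\end{proof}

\subsection{Total Cost}

For $i=0,\dots,t$, the set $F$ is $(k-k/2^i)$-connected after $i$ phases. This
is trivial for $i=0$. For $i\ge1$ it follows from Lemma~\ref{lem:phase}, because
phase $i$ has $\lambda-\Delta=k-k/2^{i-1}$. Since $k/2^t\le\umin$, the lemma also
applies to phase $t+1$, after which $F$ is $k$-connected. Adding the bounds of
the $t+1$ phases, we obtain
\begin{equation}\label{eq:total}
c(F)\;\le\;32(t+1)\;c\cdot x\;=\;\rho\;c\cdot x
\qquad\text{for every $x\ge0$ satisfying the recorded inequalities.}
\end{equation}
In particular, $c(F)\le\rho\,\lpopt$.

\subsection{Running Time and the Vector $x^*$}\label{sec:time}

There are $O(1+\log k)$ phases, and each makes at most $|E|+1$ calls to \Aug.

To find the cores, note that we can test whether a set $W\subseteq V$ contains a
small set. For $W=V$ this is a global minimum-cut computation. Otherwise we
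compute, for each $v\in W$, a minimum cut between $v$ and $V\sm W$. If $W$
passes the test, delete its nodes one at a time for as long as some deletion
leaves a set that passes. What remains is a core. By Lemma~\ref{lem:cores}(a),
we find all cores by repeating this with $W$ equal to $V$ minus the cores
already found.

The numbers also have polynomial size. Step~3 lowers each ratio $b_e/w_e$ by
$0$, $\varepsilon$ or $2\varepsilon$, where $\varepsilon$ is $b_f/w_f$ or half
of it. So these ratios never grow, and their common denominator at most doubles
in each call.

Finally, at most $(t+1)|E||V|$ inequalities are recorded. Let $x^*$ minimize
$c\cdot x$ subject to them and to $0\le x\le1$. This explicit LP is a relaxation
of (KCLP) of polynomial size. So $x^*$ can be computed in polynomial time, and
$c\cdot x^*\le\lpopt$. By \eqref{eq:total}, $c(F)\le\rho\,c\cdot x^*$.

\begin{remark}
The algorithm can also round a given vector $x\in[0,1]^E$. If the support of $x$
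is not $k$-connected, a minimum cut $\delta(S)$ of the support yields a violated
inequality $\KC(\emptyset,S)$. Otherwise, run the algorithm on the support. By
\eqref{eq:total}, either $x$ violates a recorded inequality, or the output is a
$k$-connected subset of the support of cost at most $\rho\,c\cdot x$. So in
polynomial time we either round $x$ or separate it from \textup{(KCLP)}, which
is what the rounding routine of \cite{BCKS} does.
\end{remark}

We have proved the theorem stated in the introduction.

\mainthm*

\end{document}
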